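# Well-posedness in $H^{-1}(\mathbb R)$ for non-integrable perturbations of the Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Laurens proved a-priori $H^{-1}$ bounds for KdV equations perturbed by small, localized variable coefficients. We remove the smallness assumption, weaken the localization, and construct strongly continuous solutions for all $H^{-1}$ data. For smooth coefficients with enough polynomial decay at $+\infty$, we prove well-posedness in $H^{-1}(\mathbb R)$, the sharp space for KdV itself. The main step is a polynomial bound for the linearized KdV flow at $H^{-1}$ regularity. It follows from the log-convexity of the tau function with respect to the initial data.

## 1. Introduction

We study real solutions on the line of
$$u_t=-u'''+6uu'+(a_1u')'+a_2u^2+a_3u'+a_4u,\qquad a_i=a_i(t,x).\tag{1.1}$$

### Known results

KdV, the case $a_i=0$, is globally well-posed in $H^{-1}$ by Killip and Vişan [KV], and this is sharp [Mo]. Uniqueness of rough KdV solutions was further developed by Klaus, Koch and Liu [KKL] and by Ouyang [Ou]. Laurens [La] treated $H^{-1}$ perturbations of background KdV solutions. All these results concern the integrable equation.

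For (1.1), the best result at this regularity that we know is due to Ifrim and Laurens [IL]. They assume
$$|a_i|+|a_i'|\le \epsilon(1+x^2)^{-1}\quad(i=1,2,3),\qquad |a_4|+|a_4'|\lesssim(1+x^2)^{-1},\tag{1.2}$$
or integrated variants, with $\epsilon$ small. They prove local-in-time $H^{-1}$ bounds and local smoothing bounds for smooth solutions. The well-posedness results surveyed in [IL] require $H^s$ with $s>1/2$ for subclasses of (1.1) [MTZ, Pa], and higher regularity in general [CKS].

### New results

Let $I_j=[j-1,j+1]$, $Q_j=[0,T]\times I_j$, $H^\infty=\bigcap_kH^k$, and
$$B_A=\{u:\|u\|_{H^{-1}}\le A\},\qquad \mathcal X_T=C([0,T];H^{-1})\cap L^2([0,T];L^2_{\rm loc}).$$
Equation (1.1) makes sense in distributions for $u\in\mathcal X_T$. We take $a_i,a_i'$ continuous and use the following hypotheses.

* **(H1)** For some finite $K$,
$$\sum_{j\in\mathbb Z}\ \sup_{t\ge0,\,x\in I_j}\big(|a_1|+|a_2|+|a_1'|^2+|a_3'|^2\big)+\sup_{t,x}\big(|a_3|+|a_4|+|a_4'|\big)\le K.$$
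* **(H2)** All $x$-derivatives of the $a_i$ are bounded and continuous.
* **(H3)** $\sup_t\sum_i(|a_i|+|a_i'|)=o(x^{-22})$ as $x\to+\infty$.
* **(H4)** $a_2=0$ and $|a_1'|^2\le Ka_1$. For example, $a_1=a_2=0$.

**Theorem 1 (bounds and existence).** Assume (H1). There are $c,C>0$, depending only on $K$, such that the following hold with $T_A=c(1+A)^{-4}$.

(a) If $T\le T_A$, every solution $u\in C([0,T];H^3)$ with $u(0)\in B_A$ satisfies
$$\sup_{t\le T}\|u(t)\|_{H^{-1}}\le CA(1+A)^2,\qquad \sup_j\|u\|_{L^2(Q_j)}\le CA .$$

(b) Under (H4), such solutions satisfy $\|u(t)\|_{H^{-1}}\le Ce^{Ct}A(1+A)^2$, with no restriction on $T$.

(c) Every $u_0\in B_A$ is the initial value of a distributional solution in $\mathcal X_{T_A}$ obeying the bounds in (a). Under (H4) there is a solution in $\mathcal X_T$ for every $T$.

**Theorem 2 (well-posedness).** Assume (H1) and (H2). Let $T=T_A$, or let $T$ be arbitrary if (H4) holds. Each $u_0\in B_A\cap H^\infty$ has a unique solution $\Psi u_0\in C([0,T];H^\infty)$. Moreover:

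(a) Under (H3), $\Psi$ extends uniquely to a continuous map $B_A\to\mathcal X_T$. Its values are distributional solutions of (1.1).

(b) Without (H3), $\Psi$ extends continuously to a dense $G_\delta$ subset of $B_A$ containing $B_A\cap H^\infty$.

**Corollary 3.** Let $\inf\mathsf b>0$ and let $\mathsf b'$ be Schwartz. Then the variable-bottom model of [Is],
$$u_t=-\mathsf b^5u'''+6uu'-4\mathsf bu'-6\mathsf b'u,$$
is locally well-posed in $H^{-1}(\mathbb R)$ in the sense of Theorem 2(a). The depth may vary by a large amount and may have different limits at $\pm\infty$.

Negative times follow from $(t,x)\mapsto(-t,-x)$, which preserves (H1) and (H2) and moves (H3) to $-\infty$. Condition (1.2), with any $\epsilon$, implies (H1). Thus Theorem 1(a) contains the two main theorems of [IL], without smallness and without decay of $a_3,a_4$. To our knowledge, Theorem 2(a) is the first $H^{-1}$ well-posedness theorem for non-integrable equations of the form (1.1).

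As in [KV], uniqueness means uniqueness of limits of smooth solutions. We do not prove uniqueness among all distributional solutions. The exponent $22$ is not optimized.

### Method

The KdV flow is not uniformly continuous on bounded subsets of $H^{-1}$ [CCT], so Theorem 2 is not a routine perturbation of [KV]. We show instead that, for the linearized flow, the effect of a source at distance $D$ is at most polynomial in $D$. This holds uniformly on a small ball of $H^{-1}$. The reason is that the logarithm of the tau function is convex in the data, and a bound on a convex function also bounds its derivative.

Several tools come from earlier work:

* the Gardner transform [MGK] combined with Kato smoothing, as in [BK, KKL];
* a monotone weight to absorb $a_1$, as in [CKS];
* equicontinuity through a large spectral parameter, as in [KV];
* weighted Airy estimates in the spirit of [Ka, KF];
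* approximation of KdV by commuting transformations; compare [KV, Ko].

Positivity closely related to Section 4 appears in recent work of Quastel and Rodriguez [QR] on the KP and Toda equations, through expectations over non-intersecting paths. We prove the convexity statement we need directly.

We use two external facts. Write $\Phi_t$ for the KdV flow, which is globally well-posed in $H^\infty$ and in the Schwartz class $\mathcal S$.

**(F1)** [KV, Theorems 1.1 and 1.2]. If $u_n(0)$ converges in $H^{-1}$, then $\Phi_tu_n(0)$ converges in $\mathcal X_T$.

**(F2)** Classical inverse scattering [GGKM, DT, Dy]. For $u\in\mathcal S$, let $e_\pm(x,k)\sim e^{\pm ikx}$ as $x\to\pm\infty$ be the Jost solutions of $-\partial^2+u$. Write $\mathsf Te_-(\cdot,k)=e_+(\cdot,-k)+\mathsf Re_+(\cdot,k)$. Then $\mathsf R\in\mathcal S$, and there are finitely many eigenvalues $-\eta_l^2$. Put
$$c_l=\|e_+(\cdot,i\eta_l)\|_2^{-2},\qquad \mathsf F(s)=\frac1{2\pi}\int \mathsf R(k)e^{iks}dk+\sum_lc_le^{-\eta_ls}.$$
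If $\mathsf F_x$ is the operator with kernel $\mathsf F(y+z)$ on $L^2(x,\infty)$, then
$$\log\det(1+\mathsf F_x)=p(x;u):=-\frac12\int_x^\infty(y-x)u(y)\,dy.\tag{1.3}$$
The flow $\Phi_t$ fixes $\eta_l$, multiplies $\mathsf R$ by $e^{8ik^3t}$, and multiplies $c_l$ by $e^{8\eta_l^3t}$.

## 2. A-priori bounds

### The Gardner variable

For $\kappa\ge1$ put $\|u\|_{H^{-1}_\kappa}=\|(\partial+2\kappa)^{-1}u\|_2$. Then $\|u\|_{H^{-1}_\kappa}\le\|u\|_{H^{-1}}\le2\kappa\|u\|_{H^{-1}_\kappa}$.

The operator $(\partial+2\kappa)^{-1}:L^1\to L^2$ has norm $(4\kappa)^{-1/2}$. So if $\|u\|_{H^{-1}_\kappa}\le\sqrt\kappa/4$, the map $w\mapsto(\partial+2\kappa)^{-1}(u-w^2)$ is a $\frac12$-contraction of the ball $\|w\|_2\le\sqrt\kappa/2$. Its fixed point is the *Gardner variable* of $u$. It satisfies
$$u=w'+2\kappa w+w^2,\qquad \tfrac12\|w-\tilde w\|_2\le\|u-\tilde u\|_{H^{-1}_\kappa}\le\tfrac32\|w-\tilde w\|_2 .\tag{2.1}$$
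If $\|v\|_2\le\sqrt\kappa$, the inverse of $\partial+2\kappa+v$ has the positive kernel
$$\exp\Big(-\int_y^x(2\kappa+v)\Big)\le2e^{-\frac32\kappa(x-y)},\qquad y<x.\tag{2.2}$$
In particular $M=\partial+2\kappa+2w$ satisfies $\|M^{-1}\|_{L^1\to L^2}\lesssim\kappa^{-1/2}$ and $\|M^{-1}\|_{L^2\to L^2}\lesssim\kappa^{-1}$. By the implicit function theorem, $u\mapsto w$ is smooth from $H^k$ to $H^{k+1}$. It preserves $\mathcal S$, since $w=(\partial+2\kappa+w)^{-1}u$.

Gardner's identity is
$$u_t+u'''-6uu'=M\big(w_t+w'''-(2w^3+6\kappa w^2)'\big).$$
We also have $u=Mw-w^2$, $u'=Mw'$ and $u''=Mw''+2w'^2$. Commuting the coefficients with $M$ turns (1.1) into
$$w_t+w'''=(2w^3+6\kappa w^2)'+f(w),\qquad f(w)=a_1w''+a_3w'+a_4w+M^{-1}r,\tag{2.3}$$
where $r=r_1+r_2$ and
$$r_1=2a_1w'^2+a_2u^2+2a_1'ww'-a_4w^2,\qquad r_2=(2\kappa a_1'-a_3')w'-a_4'w.$$
Hence, for smooth bounded $\phi(x)$ with bounded derivatives,
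$$\begin{aligned}\frac d{dt}\int\phi w^2=\int\Big\{&-(3\phi'+2\phi a_1)w'^2-\phi'(3w^4+8\kappa w^3)-2(\phi a_1)'ww'\\&+\big(\phi'''-(\phi a_3)'+2\phi a_4\big)w^2+2\phi wM^{-1}r\Big\}.\end{aligned}\tag{2.4}$$

### The weighted energy

Let $m_j$ be the $j$th term of the sum in (H1). Choose summable $\mu_j>2m_j$ and set
$$\mu=\sum_j\mu_j\operatorname{sech}(x-j),\qquad\phi=\exp\int_{-\infty}^x\mu .$$
Then $\mu\ge|a_1|+|a_2|+|a_1'|^2+|a_3'|^2$, $|\mu'|\le\mu$, and $|\mu^{(k)}|\lesssim_k\mu$. Constants below depend only on $K$ and $\sum\mu_j$. By increasing one $\mu_j$, we can arrange $\mu\ge1$ on any given $I_j$, with constants uniform in $j$.

Write
$$N=\|w\|_2,\qquad\mathcal D=\int\mu w'^2,\qquad\mathcal E=\int\mu(w'^2+\kappa^2w^2).$$
Using only $|\mu'|\le\mu$, we have
$$\|\sqrt\mu\,w\|_\infty^2\lesssim\kappa^{-1}\mathcal E,\qquad\int\mu w^4\lesssim\kappa^{-1}N^2\mathcal E,\qquad\int\mu u^2\approx\mathcal E.\tag{2.5}$$
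The first bound follows by integrating $(\mu w^2)'$. It implies the second, and hence $\int\mu u^2\lesssim\mathcal E$. Conversely, (2.2) gives $\kappa\|\sqrt\mu w\|_2+\sqrt\kappa\|\sqrt\mu w\|_\infty\lesssim\|\sqrt\mu u\|_2$, and then $w'$ is controlled by (2.1).

It follows that
$$\|r_1\|_1\lesssim\mathcal E+N^2,\qquad\|r_2\|_2\lesssim\kappa\mathcal D^{1/2}+N,\qquad\kappa\int\mu|w|^3\lesssim\kappa^{-1/2}N\mathcal E .$$
Since $3\phi'+2\phi a_1\ge\mu$ and $|(\phi a_1)'|\lesssim\sqrt\mu$, identity (2.4) yields
$$\frac d{dt}\int\phi w^2+\frac12\mathcal D\le CN^2+C\kappa^{-1/2}N\mathcal E,\tag{2.6}$$
uniformly in $\kappa$.

**Proof of Theorem 1(a).** Fix a small $\eta=\eta(K)$. As long as $\|u(t)\|_{H^{-1}_\kappa}\le\eta\sqrt\kappa$, (2.6) gives
$$\frac d{dt}\int\phi w^2+\frac14\mathcal D\lesssim\kappa^2N^2.$$
For $t\le\kappa^{-2}$ this implies $N(t)^2+\int_0^t\mathcal E\lesssim A^2$. Take $\kappa=C_1(1+A)^2$ with $C_1$ large. By continuity, the assumed bound then persists for $t\le\kappa^{-2}$. Now (2.1) and (2.5) give the result. ∎

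**Proof of Theorem 1(b).** Here $a_1\ge0$. Put $\mathcal D_1=\int a_1w'^2$ and use $\phi=\exp(\kappa^{-2}\int_{-\infty}^x\mu)$ in (2.4). Now
$$|(\phi a_1)'|\lesssim\sqrt{a_1},\qquad\|r_1\|_1\lesssim\mathcal D_1+N^2,\qquad\|r_2\|_2\lesssim\kappa\mathcal D_1^{1/2}+\mathcal D^{1/2}+N.$$
Also $-\phi'(3w^4+8\kappa w^3)\le6\kappa^2\phi'w^2\lesssim w^2$. Thus
$$\frac d{dt}\int\phi w^2+\kappa^{-2}\mathcal D+\mathcal D_1\le CN^2+C\kappa^{-1/2}N\mathcal D_1.$$
So $N(t)\lesssim e^{Ct}A$ as long as $\|u(t)\|_{H^{-1}_\kappa}\le\eta\sqrt\kappa$. Choose $\kappa=C_1e^{C_1T}(1+A)^2$ and conclude as before. ∎

Under (H4), applying (a) on consecutive intervals also bounds $\sup_j\|u\|_{L^2(Q_j)}$ for every $T$.

## 3. Smooth solutions and compactness

**Lemma 4.** In the setting of Theorem 2, each $u_0\in B_A\cap H^\infty$ has a unique solution in $C([0,T];H^\infty)$.

*Proof.* Let $\phi=\exp\int_{-\infty}^x\mu$. The function $v=\partial^ku$ satisfies
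$$v_t+v'''=a_1v''+(\tilde a+6u)v'+\mathcal R.$$
Here $\tilde a$ is bounded together with its derivatives, and $\|\mathcal R\|_2\lesssim(1+\|u\|_{W^{1,\infty}})\|u\|_{H^k}$ by the standard commutator estimate. Therefore
$$\frac d{dt}\int\phi v^2+\int\mu v'^2\lesssim(1+\|u\|_{W^{1,\infty}})\|u\|_{H^k}^2.\tag{3.1}$$
This estimate is uniform when $-\epsilon u''''$ is added to (1.1). The usual parabolic regularization therefore gives a local $H^\infty$ solution, which continues as long as its $H^2$ norm is bounded. The corresponding $L^2$ estimate for differences gives uniqueness.

It remains to bound the $H^2$ norm. Section 2 bounds $\iint\mu u^2$. Since $\int\mu|u|^3\le\|\sqrt\mu u\|_\infty\|\sqrt\mu u\|_2\|u\|_2$, we have
$$\frac d{dt}\int\phi u^2+\frac12\int\mu u'^2\lesssim\Big(1+\int\mu u^2\Big)\|u\|_2^2.$$
Gronwall's inequality bounds $\|u\|_2$ and $\iint\mu u'^2$.

Next use the conserved KdV densities $\rho_1=u'^2+2u^3$ and $\rho_2=u''^2+10uu'^2+5u^4$. In $\frac d{dt}\int\phi\rho_k$, the quadratic terms are bounded above by $C\|u\|_{H^k}^2$, as in (3.1). The remaining terms come from $\phi'$ times the KdV flux or from the $a_i$. They contain at most $2k$ derivatives, and after integration by parts no factor carries more than $k$.

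For $k=1$, the only such monomial with two derivatives is $uu'^2$, and its coefficient is $O(\mu)$. So the remaining terms are $O\big((1+\int\mu u'^2)(1+\|u'\|_2^2)\big)$. For $k=2$, once $\|u\|_{H^1}$ is bounded, they are $O(1+\|u''\|_2^2)$. In each case $\int\phi\rho_k\ge\frac12\|\partial^ku\|_2^2-C$. Two applications of Gronwall's inequality finish the proof. ∎

**Proposition 5.** Let $u_n\in C([0,T];H^3)$ solve (1.1). The coefficients may depend on $n$, provided they satisfy (H1) uniformly, with a common summable majorant $m_j$. Suppose that $u_n(0)$ converges in $H^{-1}$ and that $\|u_n\|_{L^\infty H^{-1}}+\sup_j\|u_n\|_{L^2(Q_j)}$ is bounded. Then $\{u_n\}$ is precompact in $\mathcal X_T$. Moreover, the Gardner variables satisfy
$$\varepsilon(\kappa):=\kappa^{-1}+\sup_n\Big(\|w_{n,\kappa}\|^2_{L^\infty L^2}+\sup_j\|w_{n,\kappa}'\|^2_{L^2(Q_j)}\Big)\longrightarrow0\quad\text{as }\kappa\to\infty.\tag{3.2}$$

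*Proof. High frequencies.* For all large $\kappa$, (2.1) and (2.5) give $N\lesssim1$ and $\int_0^T\mathcal E\lesssim1$. By (2.6) and Gronwall's inequality,
$$\varepsilon(\kappa)\lesssim\sup_n\|u_n(0)\|_{H^{-1}_\kappa}^2+\kappa^{-1/2}.$$
This proves (3.2). By (2.1), the high-frequency tails of $u_n(t)$ in $H^{-1}$ are uniformly small. By (2.5), we also have
$$\|u_n-2\kappa w_{n,\kappa}\|_{L^2(Q_j)}^2\lesssim\varepsilon(\kappa).\tag{3.3}$$
Consequently, for $R\ge1$,
$$\int_s^t\!\!\int_{I_j}u_n^2\lesssim\varepsilon(\kappa)+\kappa^2|t-s|,\qquad\frac1R\sum_{|j|\le R}\|u_n\|^2_{L^2(Q_j)}\lesssim\varepsilon(\kappa)+\frac{\kappa^2}R.\tag{3.4}$$
The left sides thus tend to zero, uniformly in $n$, as $|t-s|\to0$ and $R\to\infty$ respectively.

*Spatial tails.* Now fix one large $\kappa$, and put $w=w_{n,\kappa}$ and $e=w'^2+w^2+w^4$. By (2.5), $\int_{I_j}e\lesssim\int\operatorname{sech}(x-j)u_n^2$. Using (3.4) and the summability of $\mu_j$, we see that
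$$\eta_R(t)=\int_{|x|>R}\mu e+\frac1R\int_{|x|<2R}e+\frac{1+\mathcal E}R$$
tends to zero in $L^1(0,T)$, uniformly in $n$.

Let $\chi_R=\chi(x/R)$, where $\chi$ is a smooth cutoff equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Since $\chi_R(x)\le\chi_R(y)+C|x-y|/R$, (2.2) gives
$$\|\chi_RM^{-1}r\|_2\lesssim\|\chi_Rw\|_2+\eta_R+\eta_R^{1/2}.$$
Then (2.4) with $\phi=\chi_R^2$ gives $\frac d{dt}\|\chi_Rw\|_2^2\lesssim\|\chi_Rw\|_2^2+\eta_R$. Hence $\|\chi_Rw\|_2\to0$, and so $\|\chi_Ru_n\|_{H^{-1}}\to0$, uniformly in $n$ and $t$.

*Conclusion.* All $u_n(t)$ lie in one compact subset of $H^{-1}$. By (1.1) and (3.4), their pairings with any test function are equicontinuous in $t$. The Arzelà–Ascoli theorem gives precompactness in $C_tH^{-1}$.

By (3.3), any compactly supported cutoff of $u_n$ lies within $O(\varepsilon(\kappa)^{1/2})$, in $L^2_{t,x}$, of a bounded subset of $L^2_tH^1$. Its high frequencies are therefore uniformly small in $L^2_{t,x}$. This gives precompactness in $\mathcal X_T$. ∎

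**Proof of Theorem 1(c).** Mollify the data and the coefficients in $x$. This gives (H2). It preserves (H1), with majorant $m_{j-1}+m_j+m_{j+1}$, and preserves (H4) by Jensen's inequality. Apply Lemma 4 and Proposition 5, and pass to the limit along a subsequence in $\mathcal X_T$. ∎

**Proof of Theorem 2(b).** Let $\mathcal G$ be the set of $u_0\in B_A$ at which $\Psi v$ has a limit in $\mathcal X_T$ as $v\to u_0$ within $B_A\cap H^\infty$. It is the zero set of the oscillation of $\Psi$, so it is a $G_\delta$. The limit defines a continuous map on $\mathcal G$. It suffices to show that $\Psi$ is $H^{-1}$-continuous at each smooth datum.

Fix a smooth solution $u$ and a large $\kappa$; constants may now depend on both. Let $\tilde u$ be another smooth solution with data in $B_A$, and put $Y=\tilde w-w$. Sobolev embedding on $Q_j$ gives $\sum_j\sup_{Q_j}|w'|^2<\infty$. We may therefore enlarge $\mu$ so that $\mu\ge|w'|^2$. Let $\tilde{\mathcal E}$ denote $\mathcal E$ for $\tilde w$.

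The difference of the Gardner nonlinearities is
$$\big((6w^2+12\kappa w)Y+6(\kappa+w)Y^2+2Y^3\big)'.$$
Its contribution to $\frac d{dt}\int\phi Y^2$ is at most
$$C\|Y\|_2^2+C\int\sqrt\mu\,|Y|^3-3\int\phi'Y^4\le C(1+\tilde{\mathcal E})\|Y\|_2^2 .$$
The formulas for $r_1,r_2$, together with (2.5) and $\tilde M^{-1}-M^{-1}=-2\tilde M^{-1}YM^{-1}$, give
$$\|\tilde M^{-1}\tilde r-M^{-1}r\|_2\lesssim(1+\tilde{\mathcal E})^{1/2}\big(\|\sqrt\mu\,Y'\|_2+\|Y\|_2\big).$$
The linear terms are treated as in (2.6), and they absorb $\|\sqrt\mu Y'\|_2$. Thus $\frac d{dt}\int\phi Y^2\lesssim(1+\tilde{\mathcal E})\|Y\|_2^2$.

Since $\int_0^T\tilde{\mathcal E}\lesssim1$, we obtain $\|\tilde u-u\|_{L^\infty H^{-1}}\lesssim\|\tilde u(0)-u(0)\|_{H^{-1}}$. Proposition 5 upgrades this to continuity into $\mathcal X_T$. ∎

## 4. Log-convexity of the tau function

**Theorem 6.** For $t\ge0$ and $x\in\mathbb R$, the functional $u\mapsto p(x;\Phi_tu)$ is convex on $\mathcal S$.

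*Proof.* The case $t=0$ is trivial, so let $t>0$.

**Step 1: Darboux transformations.** Fix $\kappa$, and let $u$ range over the convex set $\mathcal U_\kappa=\{u\in\mathcal S:\|u\|_{H^{-1}}\le\sqrt\kappa/4\}$. Let $w_0$ be its Gardner variable, and define
$$\psi_0=\exp\Big(\kappa x-\int_x^\infty w_0\Big),\qquad\psi_{j+1}=\frac{2\kappa}{\psi_j}\int_{-\infty}^x\psi_j^2 .$$
By induction, $\psi_j=\exp(\kappa x-\int_x^\infty w_j)$ with $w_j\in\mathcal S$. Indeed, $\psi_{j+1}/\psi_j=1-(\partial+2\kappa+2w_j)^{-1}(2w_j)$ is positive and lies in $1+\mathcal S$.

Put $u_j=\psi_j''/\psi_j-\kappa^2$, so that $u_0=u$. The functions $\psi_{j+1}$ and $1/\psi_j$ have constant Wronskian, whence $u_{j+1}=u_j-2w_j'$. With $\Lambda_j=\partial-\kappa-w_j$ and $H_j=\partial^2-u_j-\kappa^2$, we have
$$H_j=-\Lambda_j^*\Lambda_j,\qquad H_{j+1}=-\Lambda_j\Lambda_j^*,\qquad\Lambda_jH_j=H_{j+1}\Lambda_j.$$
Integration by parts in (1.3) gives
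$$p(x;u_n)=p(x;u)+\log(\psi_0\cdots\psi_{n-1})(x)-n\kappa x.\tag{4.1}$$

**Step 2: the limit is KdV.** The Jost solutions of $u_{j+1}$ are $\Lambda_je_\pm/(\pm ik-\kappa)$. The eigenvalues are unchanged, and $\|\Lambda_je_+\|_2^2=(\kappa^2-\eta_l^2)\|e_+\|_2^2$ at $k=i\eta_l$. So each step multiplies $\mathsf R(k)$ by $(\kappa-ik)/(\kappa+ik)$. It multiplies $c_l$ by the value of this factor at $k=i\eta_l$.

Now take $\kappa=(n/12t)^{1/3}$. The scattering data of $u_n(\cdot+n/\kappa)$ are those of $u$ multiplied, in the same sense, by
$$e^{i\theta_n(k)},\qquad\theta_n(k)=2n\Big(\frac k\kappa-\arctan\frac k\kappa\Big),\qquad\theta_n'(k)=\frac{24tk^2}{1+k^2/\kappa^2}.$$
As $n\to\infty$, $\theta_n\to8tk^3$ locally uniformly in $\mathbb C$. On $\mathbb R$, each derivative of $\theta_n$ is polynomially bounded, uniformly in $n$.

The functions $\mathsf F$ in (F2) therefore converge in the Schwartz topology of every right half-line. So the operators $\mathsf F_x$ converge in trace norm, and
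$$p(x+n/\kappa;u_n)\longrightarrow p(x;\Phi_tu).$$
The sets $\mathcal U_\kappa$ exhaust $\mathcal S$, and $p(x;u)$ is linear in $u$. By (4.1), it suffices to show that $(\psi_0\cdots\psi_{2m-1})(x)$ is log-convex on $\mathcal U_\kappa$, for each $\kappa,m,x$.

**Step 3: a Gram determinant.** Write $\psi=\psi_0$. A *chain* for $u$ is a sequence with $\varphi_1=\psi$ and $H_0\varphi_{i+1}=\varphi_i$, whose members and their derivatives decay exponentially at $-\infty$. Every chain satisfies
$$(\varphi_{i+1}/\psi)'=\psi^{-2}J_i,\qquad J_i(x)=\int_{-\infty}^x\psi\varphi_i,\tag{4.2}$$
and integrating (4.2) produces a chain. We claim that
$$\Gamma_m(x):=\det\Big(\int_{-\infty}^x\varphi_i\varphi_l\Big)_{i,l=1}^m=c_{m,\kappa}\,\psi_0\cdots\psi_{2m-1},\qquad c_{m,\kappa}>0.\tag{4.3}$$
For $m=1$ this is $J_1=\psi_0\psi_1/2\kappa$.

By the intertwining relation, $(2\kappa\Lambda_0\varphi_{i+1})_{i\ge1}$ is a chain for $u_1$. Hence $(4\kappa^2\Lambda_1\Lambda_0\varphi_{i+2})_{i\ge1}$ is a chain for $u_2$. From (4.2),
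$$\hat\varphi_i:=\Lambda_1\Lambda_0\varphi_{i+1}=\varphi_i-\psi J_i/J_1,\qquad\int_{-\infty}^x\hat\varphi_i\hat\varphi_l=\int_{-\infty}^x\varphi_i\varphi_l-\frac{J_iJ_l}{J_1}.$$
The second identity is checked by differentiation. Taking a Schur complement gives $\Gamma_m=J_1\det(\int_{-\infty}^x\hat\varphi_i\hat\varphi_l)_{i,l=2}^m$. Now (4.3) follows by induction, using the chain for $u_2$.

**Step 4: positivity.** First, $w_0(x)$ is concave in $u$. To see this, let $u$ be a convex combination of two potentials, and let $\tilde w$ be the same combination of their Gardner variables. Then $\tilde w'+2\kappa\tilde w+\tilde w^2\le u$. Hence $(\partial+2\kappa+w_0+\tilde w)(w_0-\tilde w)\ge0$, and (2.2) gives $w_0\ge\tilde w$.

It follows that $\psi(y)$ is log-convex in $u$, and so is $\psi(y)/\psi(z)$ whenever $y<z$.

For $y_1<\dots<y_m$, let $\Delta_m(y)=\det(\varphi_i(y_l))_{i,l=1}^m$. Factor $\psi(y_l)$ out of each column, subtract consecutive columns, and use (4.2). Then subtract consecutive columns of the resulting determinant $\det(J_i(z_l))$. This gives
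$$\Delta_m(y)=\psi(y_m)\iint\prod_{l=1}^{m-1}\frac{\psi(y_l)}{\psi(z_l)}\,\frac{\psi(\tilde y_l)}{\psi(z_l)}\ \Delta_{m-1}(\tilde y)\,d\tilde y\,dz .$$
The integral is over $y_l<z_l<y_{l+1}$ and $z_{l-1}<\tilde y_l<z_l$, with $z_0=-\infty$.

Products of log-convex functions are log-convex, and so are integrals, by Hölder's inequality. By induction, $\Delta_m(y)$ is positive and log-convex in $u$. Andréief's identity gives
$$\Gamma_m(x)=\int_{y_1<\dots<y_m<x}\Delta_m(y)^2\,dy.$$
So $\Gamma_m(x)$ is log-convex, and (4.3) completes the proof. ∎

## 5. A polynomial bound for the linearized flow

In this section $\kappa=1$ and $T\le1$. The number $\delta>0$ is a small absolute constant, and implicit constants are absolute. For a function $Y$, and for a source with a given decomposition $G=G_1'+G_0$, put
$$[Y]_j=\|Y\|_{L^\infty_tL^2(I_j)}+\|Y'\|_{L^2(Q_j)},\qquad\{G\}_j=\|G_1\|_{L^2(Q_j)}+\|G_0\|_{L^1_tL^2(I_j)} .$$
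The Gagliardo–Nirenberg and Hölder inequalities give
$$\|Y\|_{L^4_tL^\infty(I_j)}\lesssim[Y]_j,\qquad\|v_1v_2Y\|_{L^2(Q_j)}\lesssim[v_1]_j[v_2]_j\|Y\|_{L^4_tL^\infty(I_j)},\tag{5.1}$$
where $v_1=1$ is allowed.

Let $\bar u$ be an $H^\infty$ solution of KdV whose Gardner variable satisfies $\|\bar w(0)\|_2\le\delta$. Use (2.4) with $a_i=0$, first with $\phi=1$ and then with $\phi=2+\tanh(x-j)$. This shows that $\|\bar w\|_2$ is conserved and that $[\bar w]_j\lesssim\delta$. Set
$$\bar b=6\bar w^2+12\bar w,\qquad\mathcal K(m)=\begin{cases}(1+m)^{39/4},&m\ge0,\\ e^{m/2},&m<0.\end{cases}$$

**Proposition 7.** Let $Y,G_0,G_1\in C([0,T];H^\infty)$ satisfy $Y_t+Y'''=(\bar bY)'+G$ and $Y(0)=0$. Then
$$[Y]_j\lesssim\sum_k\mathcal K(k-j)\{G\}_k .$$

By approximation in $H^\infty$, we may assume throughout the proof that $\bar u$ is Schwartz.

### Airy estimates

If $Y_t+Y'''=G$ and $Y(0)=0$, then
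$$[Y]_j\lesssim\sum_ke^{-(j-k)_+}\{G\}_k.\tag{5.2}$$
Indeed, by a partition of unity and translation we may assume that $G_0,G_1$ are supported in $I_0$. Then use
$$\frac d{dt}\int\phi Y^2+3\int\phi'Y'^2=\int\big\{\phi'''Y^2+2\phi YG_0-2(\phi Y)'G_1\big\},$$
with $\phi=e^{2x}$ if $j\ge0$, and $\phi=3+\tanh x+\tanh(x-j)$ if $j<0$.

For $0<\beta\le1$, write $\|g\|_{q,\beta}=\|e^{\beta x}g\|_q$ and $\|g\|_{*,\beta}=\|e^{\beta x}g\|_{L^1+L^2}$. Let $S(t)=e^{-t\partial^3}$. For $0<t\le1$ and $q\in\{2,\infty\}$,
$$\begin{gathered}\|S(t)g\|_{2,\beta}+(\beta t)^{1/4}\|S(t)g\|_{\infty,\beta}+\|S(t)(2+\partial)^{-1}g\|_{\infty,\beta}\lesssim\|g\|_{2,\beta},\\ \|S(t)g'\|_{q,\beta}\lesssim(\beta t)^{-3/4}\|g\|_{*,\beta}.\end{gathered}\tag{5.3}$$
The symbol of $e^{\beta x}S(t)e^{-\beta x}$ has modulus $e^{\beta^3t-3\beta t\xi^2}$. So Plancherel's theorem gives every bound except the one from $L^1$ to $L^\infty$.

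For that bound, the relevant kernel is $e^{\beta x}(3t)^{-2/3}\mathrm{Ai}'(x/(3t)^{1/3})$. We have $|\mathrm{Ai}'(z)|\lesssim(1+|z|)^{1/4}$ for $z\le0$, and $|\mathrm{Ai}'(z)|\lesssim e^{-2z}$ for $z\ge0$. Hence the kernel is $O(\beta^{-1/4}t^{-3/4})$.

### Short times

Consider
$$Y_t+Y'''=(bY)',\qquad b\in C_tH^\infty,\quad\sup_t\|b(t)\|_{L^1+L^2}\lesssim\delta.\tag{5.4}$$
Standard weighted energy estimates show that its forward propagator is continuous on $e^{-\beta x}H^\infty$. We use this only qualitatively. In the next three lemmas, all data lie in this space.

**Lemma 8.** Let $\gamma\in\{0,\frac14,\frac34\}$ and let $Y$ solve (5.4). Suppose $\|S(\sigma)Y(s)\|_{\infty,\beta}\le L\sigma^{-\gamma}$ for $0<\sigma\le\beta^3$. Then, for these $\sigma$ and $q\in\{2,\infty\}$,
$$\|Y(s+\sigma)-S(\sigma)Y(s)\|_{q,\beta}\lesssim\delta L\beta^{-3/4}\sigma^{1/4-\gamma}\le\delta L\sigma^{-\gamma}.$$

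*Proof.* Let $L_1=\sup_{0<\sigma\le\beta^3}\sigma^\gamma\|Y(s+\sigma)\|_{\infty,\beta}$. We have $\|bY\|_{*,\beta}\lesssim\delta\|Y\|_{\infty,\beta}$. So Duhamel's formula and (5.3) give the stated bound with $L_1$ in place of $L$. In particular $L_1\le L+C\delta L_1$, and hence $L_1\le2L$. ∎

Iterating Lemma 8 over $\beta^{-3}$ intervals would give a bound exponential in $\beta^{-3}$. Convexity replaces it by a polynomial bound.

### Using convexity

**Lemma 9.** Let $Y$ solve (5.4) with $b=\bar b$. Put $\bar M=\partial+2+2\bar w$ and $P(t,x)=p(x;\bar MY(t))$. For $0<\beta\le\frac12$ and $s\le t\le T$,
$$\|P(t)\|_{2,\beta}\lesssim\beta^{-5/2}\|Y(s)\|_{2,\beta}.$$

*Proof.* First let $Y(s)\in C_c^\infty(I_k)$ with $\|Y(s)\|_2=\delta$. For $|\lambda|\le1$, let $u_\lambda$ solve KdV with $u_\lambda(s)=\bar u(s)+\lambda\bar MY(s)$. Its Gardner variable satisfies $\|w_\lambda(t)\|_2\lesssim\delta$. By Theorem 6, the function $\Pi(\lambda)=p(x;u_\lambda(t))$ is convex.

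The quotient $v=(u_\lambda-\bar u)/\lambda$ solves $v_t+v'''=3((u_\lambda+\bar u)v)'$ with fixed, compactly supported data. By weighted energy estimates, it converges in $e^{-x}L^2$ as $\lambda\to0$ to the solution of the linearized KdV equation. Linearizing Gardner's identity shows that this solution is $\bar MY$. Thus $\Pi'(0)=P(t,x)$.

Let $\lambda=\pm1$ and $d=w_\lambda-\bar w$. Then
$$(\partial+2+w_\lambda+\bar w)d=u_\lambda-\bar u.\tag{5.5}$$
At time $s$, the right side vanishes on $(k+1,\infty)$. By (2.2), $|d(s,z)|\le2e^{-\frac32(z-y)}|d(s,y)|$ for $k+1\le y\le z$. Averaging over $y\in[k+1,k+2]$ and using $\|d\|_2\lesssim\delta$ gives $\|d(s)\|_{2,1}\lesssim\delta e^k$.

The function $d$ solves (5.4) with $b=2(w_\lambda^2+w_\lambda\bar w+\bar w^2)+6(w_\lambda+\bar w)$. Lemma 8 with $\beta=1$ and $\gamma=\frac14$ gives $\|d(t)\|_{2,1}\lesssim\delta e^k$. Together with the unweighted bound, this says
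$$\|(1+e^{y-k})d(t,y)\|_{L^2_y}\lesssim\delta.$$
By (5.5), integration by parts and the Cauchy–Schwarz inequality,
$$|\Pi(\pm1)-\Pi(0)|\lesssim\int_x^\infty(1+y-x)\big(1+|w_{\pm1}|+|\bar w|\big)|d|\,dy\lesssim\delta\,\mathcal K_0(k-x).$$
Here $\mathcal K_0(z)=(1+z)^{3/2}$ for $z\ge0$, and $\mathcal K_0(z)=e^z$ for $z<0$. By convexity, $|\Pi'(0)|$ obeys the same bound.

For general data, linearity and a partition of unity now give
$$|P(t,x)|\lesssim\sum_k\mathcal K_0(k-x)\|Y(s)\|_{L^2(I_k)}.$$
Since $\sum_m\mathcal K_0(m)e^{-\beta m}\lesssim\beta^{-5/2}$, Young's inequality finishes the proof. ∎

**Lemma 10.** Let $Y$ solve (5.4) with $b=\bar b$ and $Y(s)=g'$. For $0<\beta\le\frac12$ and $s<t\le T$,
$$\|Y(t)\|_{\infty,\beta}\lesssim\beta^{-17/2}(t-s)^{-3/4}\|g\|_{*,\beta}.$$

*Proof.* Normalize $\|g\|_{*,\beta}=1$ and put $h=\beta^3/2$. By (5.3) and Lemma 8,
$$\|Y(t)\|_{2,\beta}+\|Y(t)\|_{\infty,\beta}\lesssim(\beta(t-s))^{-3/4}\qquad\text{for }0<t-s\le2h.$$
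For $h\le t-s\le2h$ this is $O(\beta^{-3})$. Lemma 9, started at time $s+h$, gives $\|P(t)\|_{2,\beta}\lesssim\beta^{-11/2}$ for all $t\ge s+h$.

Since $-2P''=(2+\partial)Y+2\bar wY$, we can write
$$Y(t)=g_1'+(2+\partial)^{-1}g_2,\qquad g_1=-2\partial(2+\partial)^{-1}P(t),\quad g_2=-2\bar wY(t).$$
Here $\|g_1\|_{2,\beta}\lesssim\|P(t)\|_{2,\beta}$ and $\|g_2\|_{2,\beta}\lesssim\delta\|Y(t)\|_{\infty,\beta}$. Evolve the two pieces for time $h$, using (5.3) and Lemma 8 with $\gamma=\frac34$ and $\gamma=0$ respectively. For $t\ge s+h$ we obtain
$$\|Y(t+h)\|_{\infty,\beta}\le C\beta^{-17/2}+C\delta\|Y(t)\|_{\infty,\beta}.$$
As $C\delta\le\frac12$, iteration proves the lemma. ∎

**Proof of Proposition 7.** By a partition of unity and translation, assume that $G_0,G_1$ are supported in $I_0$ and $\{G\}_0=1$. Let $Y^0$ be the Airy solution with source $G$ and zero data. By (5.1) and (5.2),
$$\|e^{\beta x}Y^0\|_{L^4_tL^\infty_x}\lesssim\beta^{-1/4}\qquad\text{for }0<\beta\le\tfrac12.$$
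The difference $Y-Y^0$ solves the linearized equation with source $(\bar bY^0)'$. Duhamel's formula, Lemma 10 and Young's inequality in time give $\|e^{\beta x}Y\|_{L^4_tL^\infty_x}\lesssim\beta^{-35/4}$.

Choose $\beta=\frac12$ for $l\ge0$, and $\beta=(2+|l|)^{-1}$ for $l<0$. By (5.1),
$$\|\bar bY\|_{L^2(Q_l)}\lesssim\begin{cases}e^{-l/2},&l\ge0,\\(1+|l|)^{35/4},&l<0.\end{cases}$$
Applying (5.2) with source $G+(\bar bY)'$ gives $[Y]_j\lesssim\mathcal K(-j)$. ∎

## 6. Proof of Theorem 2(a)

Let $u_n$ be smooth solutions whose data lie in $B_A$ and converge in $H^{-1}$. We show that $u_n$ converges in $\mathcal X_T$. This gives $\mathcal G=B_A$ in the notation of Section 3, and limits in $\mathcal X_T$ solve (1.1). By Proposition 5, convergence in distributions is enough.

**Step 1: rescaling.** Replace $u_n$ by $\kappa^{-2}u_n(\kappa^{-3}t,\kappa^{-1}x)$. Its Gardner variable at parameter $1$ is $w_n=\kappa^{-1}w_{n,\kappa}(\kappa^{-3}t,\kappa^{-1}x)$. The rescaled coefficients $a_1,\dots,a_4$ gain factors $\kappa^{-1},\kappa^{-1},\kappa^{-2},\kappa^{-3}$. The $L^2$ norm of $w$ decreases, and $\iint w'^2$ is invariant.

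Fix $\kappa$ large, using (3.2). Then translate in $x$, using (H3). On the whole rescaled time interval we obtain
$$\|w_n\|_{L^\infty L^2}\le\delta,\qquad[w_n]_j\le\delta,\qquad\sum_i(|a_i|+|a_i'|)\le\delta(1+x_+)^{-22}.$$
Split this interval into finitely many pieces of length at most $1$. By precompactness, convergence on one piece gives convergence in $H^{-1}$ at its endpoint. We may therefore assume $T\le1$.

Let $\bar w_n$ be the Gardner variable of $\Phi_tu_n(0)$, and put $Y_n=w_n-\bar w_n$. Then $[Y_n]_j\lesssim\delta$ and $Y_n(0)=0$. By (2.3),
$$\partial_tY_n+Y_n'''=(\bar b_nY_n)'+\mathcal Q_n'+f(w_n),\qquad\mathcal Q_n=(6+6\bar w_n+2Y_n)Y_n^2.\tag{6.1}$$
By (F1), (2.1) and (5.1),
$$[\bar w_n-\bar w_m]_j\to0\quad\text{as }n,m\to\infty,\text{ for each }j.\tag{6.2}$$

**Step 2: the perturbation.** Put $\alpha_k=\delta(1+k_+)^{-22}$, and decompose
$$f(w)=(a_1w')'+\big((a_3-a_1')w'+a_4w+M^{-1}r\big).$$
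For any two members $w,\tilde w$ of the sequence $w_n$, we claim that
$$\{f(w)\}_k\lesssim\alpha_k,\qquad\{f(w)-f(\tilde w)\}_k\lesssim\alpha_k\sum_le^{-|k-l|/2}[w-\tilde w]_l.\tag{6.3}$$
This is immediate for the local terms. For the nonlocal term, (5.1) gives
$$\|r\|_{L^1(Q_l)}\lesssim\alpha_l,\qquad\|r-\tilde r\|_{L^1(Q_l)}\lesssim\alpha_l[w-\tilde w]_l.$$
By (2.2), the kernels of $M^{-1}$ and $\tilde M^{-1}$ are $O(e^{-(x-y)})$. For $x\in I_k$ and $y<x$, their difference is at most
$$Ce^{-(x-y)}\int_y^x|w-\tilde w|\lesssim e^{-(x-y)/2}\sum_le^{-|k-l|/2}[w-\tilde w]_l .$$
Since $\alpha_l\lesssim e^{|k-l|/4}\alpha_k$, (6.3) follows.

**Step 3: the deviation from KdV decays on the right.** Define $\Omega_s(j)=(1+j)^{-s}$ for $j\ge0$, and $\Omega_s(j)=e^{|j|/4}$ for $j<0$. Since $11-\frac{39}4>1$, splitting the sum at $k=j$ and $k=0$ gives
$$\sum_k\mathcal K(k-j)\,\Omega_{s+11}(k)\lesssim\Omega_s(j),\qquad s\in\{0,11\}.\tag{6.4}$$

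Fix $n$. Let $\Xi(T')=\sup_j[Y_n]_j/\Omega_{11}(j)$, with the norms taken over $[0,T']$. We first check that $\Xi$ is finite and continuous.

The function $Y_n$ solves $Y_t+Y'''=(bY)'+f(w_n)$ for some $b\in C_tH^\infty$, and $(1+x_+)^{12}f(w_n)\in L^\infty_tL^2_x$. Take a smooth nondecreasing $\phi\ge1$, constant for $x\le0$ and equal to $x^{24}$ for large $x$. Apply the energy identity with weight $\phi/(1+\epsilon\phi)$ and let $\epsilon\to0$. This gives
$$\sup_t\int\phi Y_n^2+\iint\phi'Y_n'^2<\infty.$$
Hence $[Y_n]_j=O_n(j^{-23/2})$ as $j\to+\infty$. The ratios defining $\Xi$ thus tend to zero as $|j|\to\infty$, uniformly in $T'$. So $\Xi$ is finite and continuous, and $\Xi(0)=0$.

By (5.1), $\|\mathcal Q_n\|_{L^2(Q_k)}\lesssim[Y_n]_k^2\lesssim(\delta\Xi+\Xi^2)\Omega_{22}(k)$. Proposition 7, (6.3) and (6.4) now give
$$\Xi\le C(\delta+\delta\Xi+\Xi^2).$$
By continuity, $\Xi\lesssim\delta$. Therefore, uniformly in $n$,
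$$[Y_n]_k\lesssim\delta(1+k_+)^{-11}.\tag{6.5}$$

**Step 4: convergence.** The difference $Z=Y_n-Y_m$ has zero data and solves
$$Z_t+Z'''=(\bar b_nZ)'+\big((\bar b_n-\bar b_m)Y_m+\mathcal Q_n-\mathcal Q_m\big)'+f(w_n)-f(w_m).$$
Each term in the large parentheses contains a factor $Y_n$ or $Y_m$, and also a factor $Z$ or $\bar w_n-\bar w_m$. By (5.1), (6.3), (6.5) and Proposition 7,
$$[Z]_j\lesssim\delta\sum_{k,l}\mathcal K(k-j)(1+k_+)^{-11}e^{-|k-l|/2}\big([Z]_l+[\bar w_n-\bar w_m]_l\big).$$
For fixed $j$, the coefficients are summable in $(k,l)$, and the norms on the right are uniformly bounded. Put $\zeta_j=\limsup_{n,m\to\infty}[Y_n-Y_m]_j$. The reverse Fatou lemma and (6.2) give
$$\zeta_j\lesssim\delta\sum_{k,l}\mathcal K(k-j)(1+k_+)^{-11}e^{-|k-l|/2}\zeta_l .$$

The number $\zeta_*=\sup_j\zeta_j/\Omega_0(j)$ is finite. We have $\sum_le^{-|k-l|/2}\Omega_0(l)\lesssim\Omega_0(k)$ and $(1+k_+)^{-11}\Omega_0(k)=\Omega_{11}(k)$. So (6.4) gives $\zeta_*\le C\delta\zeta_*$, and hence $\zeta_*=0$.

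Together with (6.2), this shows that $[w_n-w_m]_j\to0$ for every $j$. By (2.1), $u_n$ converges in distributions. ∎

## 7. Proof of Corollary 3

We use the change of variables of [IL]. Put $\sigma=\mathsf b^{5/3}$, $y=\int_0^x\sigma^{-1}$, and $u=\sigma(x)v(t,y)$. The map $u\mapsto v$ is an isomorphism of $H^{-1}$, of $H^\infty$ and of $L^2_{\rm loc}$. A direct computation shows that $v$ solves (1.1) in the variable $y$, with
$$a_1=0,\qquad a_2=6\sigma_x,\qquad a_3=\sigma_x^2-2\sigma\sigma_{xx}-4\mathsf b^{-2/3},\qquad a_4=-\sigma^2\sigma_{xxx}-\tfrac{38}3\mathsf b_x .$$
The functions $a_2$, $\partial_ya_3$ and $a_4$ are Schwartz in $y$. Passing to a frame moving at constant speed removes the limit of $a_3$ at $+\infty$. For $0\le t\le1$ this translates the coefficients by a bounded amount; we freeze them after $t=1$. Then (H1)–(H3) hold, and Theorem 2(a) applies. ∎
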